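\documentclass[aps,physrev,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\renewcommand{\thelemma}{S\arabic{lemma}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{A Coupling with Independent Samples Gives a Short Proof\\
of the Threshold Selection Law in Preferential Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimum-distance selection decides how many of the largest degrees enter a
power-law fit. For linear preferential attachment with survival exponent
$\alpha$, Wang proved that it keeps of order $n^{2/(\alpha+2)}$ vertices and
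found the joint limit of the rank, the tie fraction, the exponent error, and the
minimized distance. We give a short, self-contained proof of this theorem for all
model parameters. The graph degrees and an independent sample are read from the
same birth processes at slightly different ages. Their tail counts differ, to
first order, by a term independent of the graph, so the functional limit follows
from the classical one for independent data. Pairing consecutive vertices exposes
independent Bernoulli variables that rule out small ranks without a normal
approximation. Two explicit perturbations show that the limiting minimizer is
unique, and its existence follows from tightness.
\end{abstract}
\maketitle

\section{Selecting a degree threshold in a growing network}

A power-law fit begins by deciding how many of the largest degrees to keep. The
rule of Clauset et al.~\cite{CSN} makes this decision by minimizing a
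Kolmogorov--Smirnov distance, so the number kept is random and depends on the
same fluctuations as the fitted exponent. Order the degrees of a graph on $n$
vertices as $D_{(1)}\ge\cdots\ge D_{(n)}\ge1$, and let $N(u)$ count those larger
than the real number $u$. A rank $k$ has threshold $d=D_{(k+1)}$. Its Hill
statistic~\cite{Hill}, exponent estimate, distance, and retained tie fraction are
\begin{equation}\label{eq:stats}
\begin{aligned}
 H_{n,k}&=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}}d,&
 \wh\alpha_{n,k}&=\frac1{H_{n,k}},\\
 \mathcal D_k&=\sup_{y\ge1}\left|\frac{N(dy)}k-y^{-\wh\alpha_{n,k}}\right|,\qquad&
 \theta_{n,k}&=\frac{k-N(d)}{N(d-)-N(d)}.
\end{aligned}
\end{equation}
When $H_{n,k}=0$, put $\mathcal D_k=\infty$. The selected rank $\wh k$ is the
least $k\in\{2,\ldots,n-1\}$ at which $\mathcal D_k$ is minimal.

Drees et al.~\cite{Drees} found the limit of this procedure for independent
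Pareto data, assuming that the limiting criterion has only one minimizer, and
studied preferential attachment (PA) by simulation. Athreya, Ghosh, and
Sethuraman~\cite{AGS} embedded PA degrees in independent birth processes, in the
manner of Athreya and Karlin~\cite{AK}. Wang and Resnick~\cite{WR} used such an
embedding to show that the Hill estimator is consistent at deterministic ranks.

Wang~\cite{Wang} recently determined the joint limit at $\wh k$ for PA. Her
proof, the only earlier one known to us, has three long parts. The functional
limit of the tail counts combines a martingale central limit theorem from a
companion paper with exponential bounds and chaining. Excluding small ranks
requires a second version of that central limit theorem, with a polynomial rate.
Uniqueness of the minimizer uses differentiability of Lipschitz functions on a
Banach space and a representation of the derivative by signed measures. We
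replace all three parts, and use no result of Ref.~\cite{Wang} or its companion.

\section{Why an independent sample determines the limit}

\subsection{The growth rule and its scales}

Fix an integer $m\ge1$ and $\delta>-m$. The graph starts from vertices $1$ and
$2$, joined by $m$ edges. Each vertex $j\ge3$ sends $m$ edges, one at a time, to
earlier vertices. Its $l$th edge goes to an earlier vertex of current degree $D$
with probability
\begin{equation}\label{eq:model}
 \frac{D+\delta}{(2m+\delta)(j-1)-2m+l-1}.
\end{equation}
Write $D_i$ for the degree of $i$ after vertex $n$ has sent its edges, and put
\[
 \alpha=2+\frac\delta m>1,\quad r=m+\delta,\quad
 c^\alpha=\frac{\Gamma(r+\alpha)}{\Gamma(r)},\quad
 Q=\delta+\frac{\alpha+1}2,\quad B=\frac{Q+\alpha/2}{\alpha+1}.
\]
The rank scale is $a_n=n^{2/(\alpha+2)}$ and the degree scale is
$b_n=c\sqrt{a_n}$.

\subsection{The joint law at the selected rank}

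Let $\mathbb G$ be a continuous centered Gaussian process on $(0,\infty)$ with
\begin{equation}\label{eq:cov}
 \Cov\{\mathbb G(x),\mathbb G(y)\}=(x\vee y)^{-\alpha}
 -(1+1/m)\big\{x^{-\alpha}\mathrm I_{x/(x+y)}(r+\alpha,r)
 +y^{-\alpha}\mathrm I_{y/(x+y)}(r+\alpha,r)\big\},
\end{equation}
where $\mathrm I$ denotes the Beta distribution function. Its existence is part of
Proposition~\ref{prop:fclt}. Put $\mathbb L(x)=\int_x^\infty\mathbb G(z)\dd z/z$.
For $t>0$, $\theta\in[0,1]$, and $x=t^{-1/\alpha}$, the functionals of
Ref.~\cite{Wang} are
\begin{align*}
 \mathcal A(t,\theta)&=\frac{\mathbb L(x)-\mathbb G(x)/\alpha}t+\frac{B-\theta}{cx},\\
 \mathcal R(t,\theta;y,\psi)&=\frac{\mathbb G(xy)-y^{-\alpha}\mathbb G(x)}t
 +\frac{\alpha y^{-\alpha}}{cx}\left\{\frac{\psi-Q}y+Q-\theta\right\}
 -\alpha^2\mathcal A(t,\theta)\,y^{-\alpha}\log y,\\
 \mathcal D_{\rm lat}(t,\theta)&=\sup_{y\ge1}\max_{\psi\in\{0,1\}}
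 |\mathcal R(t,\theta;y,\psi)|.
\end{align*}
The Supplemental Material below proves Theorem~1 of Ref.~\cite{Wang}, which reads
as follows.

\begin{theorem}[Wang]\label{thm:main}
For every $m\ge1$ and $\delta>-m$, the function $\mathcal D_{\rm lat}$ almost
surely attains its infimum over $(0,\infty)\times[0,1]$ at exactly one point
$(T,\Theta)$, and
\begin{multline}\label{eq:main}
 \left(\frac{\wh k}{a_n},\ \theta_{n,\wh k},\
 \sqrt{a_n}(\wh\alpha_{n,\wh k}-\alpha),\ \sqrt{a_n}\,\mathcal D_{\wh k},\
 \frac{D_{(\wh k+1)}}{b_n}\right)\\
 \Rightarrow\left(T,\ \Theta,\ -\alpha^2\mathcal A(T,\Theta),\
 \mathcal D_{\rm lat}(T,\Theta),\ T^{-1/\alpha}\right)\quad\text{in }\R^5.
\end{multline}
Consequently $\lim_{L\to\infty}\limsup_n\Prob\{\wh k/a_n\notin[L^{-1},L]\}=0$, and
$\wh k/n\to0$ and $\wh\alpha_{n,\wh k}\to\alpha$ in probability.
\end{theorem}

\subsection{Ages, pairs, and perturbations}

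In the embedding, $D_i$ is the state of a birth process at the age of vertex $i$.
Reading the same processes at sorted independent exponential ages produces an iid
sample. The tail counts of the two samples differ, up to a negligible martingale,
by a function of the two age sequences. Because the denominator in
Eq.~\eqref{eq:model} is deterministic, the ages are independent of the graph. The
Brownian limit for the iid sample is therefore the sum of the PA limit and an
independent smooth Gaussian process, and Eq.~\eqref{eq:cov} is a difference of
two covariances.

A close Pareto fit makes $N(u),N(2u),N(4u)$ nearly geometric. Two vertices whose
degrees add up to less than $2u$ can affect the first count but not the other
two. If consecutive vertices are paired, the pairs divide their edges by
conditionally independent P\'olya urns. This leaves enough randomness in $N(u)$
to make a close fit at a small rank unlikely.

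Finally, the limiting criterion at time $t$ is convex in the path and depends only
on the path up to $t$. If two times tie, a change of the path after the first
time lowers the criterion at the second. If two tie fractions minimize at one
time, their average can be improved by increasing that time.

\section{Scope and relation to earlier methods}

\subsection{Sources of the arguments}

From Ref.~\cite{Wang} we keep the time coordinate and weighted norm, the expansion
of the criterion, the comparison with the rank $\lfloor a_n\rfloor$, the dyadic
treatment of small ranks, and the final passage to subsequences. That paper also
uses a three-point contrast, nondegeneracy of the Gaussian limit, and its
decomposition into Brownian motion and a smooth process. It derives the
decomposition from the limiting covariance. Here the decomposition appears at
finite $n$ and proves the limit theorem.

Martingales indexed by birth order go back to Nerman~\cite{Nerman}; see also
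Ref.~\cite{IKM}. Removing an independent clock from an embedded process is a
familiar device for urn problems~\cite{Holst}. Berger et al.~\cite{BBCS} developed
the P\'olya urn description of PA, and our use of it is an estimate of
Littlewood--Offord type~\cite{Erdos}. Breaking ties by conditioning on all but one
Gaussian coordinate follows Kim and Pollard~\cite{KP} and Cox~\cite{Cox}. The
moment bound in Lemma~\ref{lem:directions} is Gurland's
inequality~\cite{Gurland}, whose proof we include.

\subsection{Limitations}

Both the independence of the ages and the urn structure rely on linear weights
with a deterministic total. The argument gives no rate of normal approximation,
since none is needed. The Norros--Reittu limits and the confidence intervals of
Ref.~\cite{Wang} are separate results and are not treated here.

\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
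\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHsection}{S\arabic{section}}
\renewcommand{\theHequation}{S\arabic{equation}}
\bigskip
\begin{center}\large\textbf{Supplemental Material}\end{center}

\section{Notation and classical results}

Abbreviate $a=a_n$ and $b=b_n$, so that $n=a^{1+\alpha/2}$ and
$b=c(n/a)^{1/\alpha}$. Constants $C$ do not depend on $n$, which is taken large.
A time $v>0$ corresponds to the degree level
\begin{equation}\label{eq:time}
 u=bv^{-1/\alpha},\qquad\text{so that}\quad nc^\alpha u^{-\alpha}=av.
\end{equation}
Fix $\iota=1/\{10\alpha(\alpha+2)\}$, for which $n^{\alpha\iota}=a^{1/20}$, and put
$\|f\|_L=\sup_{0<v\le L}v^{-\iota}|f(v)|$. Let $\mathcal E$ consist of the
functions on $(0,\infty)$ that are $o(v^\iota)$ at zero, have one-sided limits,
and are continuous outside the countable set $\{(d/b_n)^{-\alpha}:d,n\in\mathbb N\}$.
The seminorms $\|\cdot\|_L$ make $\mathcal E$ a Polish space.

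Besides textbook tools (Doob's inequality, the invariance principle for
independent summands, and the theorems of Prokhorov, Skorokhod, and Hahn--Banach),
we use four classical results. Here $\mathbb W$ is standard Brownian motion.
\begin{enumerate}
\item[(F1)] If a martingale $M$ starts at zero, has increments in $[-1,1]$, and has
conditional variances summing to $V$, then
$\Prob\{|M_n|\ge x,\ V\le y\}\le2\exp\{-x^2/(2x+2y)\}$ for
$x,y>0$~\cite{Freedman}.
\item[(F2)] If $J_n(p)$ counts the values below $p$ among $n$ iid uniform variables,
then $a^{-1/2}\{J_n(av/n)-av\}\Rightarrow\mathbb W(v)$ in each $\|\cdot\|_L$. This
holds whenever $a\to\infty$, $a/n\to0$, and $0\le\iota<1/2$~\cite{Einmahl}.
\item[(F3)] Almost surely there is no $t>0$ at which $\mathbb W$ is left Lipschitz,
that is, at which $\mathbb W(v)-\mathbb W(t)=O(t-v)$ as $v\uparrow t$. This is the
Paley--Wiener--Zygmund theorem~\cite[Theorem~1.30]{MP} with time reversed.
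\item[(F4)] In a two-color P\'olya urn with initial weights $p,q>0$ and unit
reinforcement, the share of the first color converges to a Beta$(p,q)$
variable~\cite{Pemantle}.
\end{enumerate}

\section{The limit of the tail counts}

\subsection{Two sets of ages for the same birth processes}

Let $Z_1,Z_2,\ldots$ be independent pure birth processes that start at $m$ and jump
from $D$ to $D+1$ at rate $D+\delta$. Set $Z_i=m$ at negative times. Start $Z_1$ and
$Z_2$ at $\tau_1=\tau_2=0$, and start $Z_i$ at the time $\tau_i$ of the $m(i-2)$th
jump in the whole system. Competition between exponential clocks shows that the
jump chain follows Eq.~\eqref{eq:model}. We may thus take
\[
 D_i=Z_i(A_i),\qquad A_i=\tau_n-\tau_i.
\]
The time $\tau_i$ is a function of $Z_1,\ldots,Z_{i-1}$. The total jump rate is the
deterministic denominator in Eq.~\eqref{eq:model}, so the holding times are
independent exponentials and are independent of the jump chain. In particular,
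\emph{the ages $(A_i)$ are independent of the degrees $(D_i)$}.

Independently of everything else, sort $n$ iid exponential variables of rate
$\alpha$ as $A_1^*\ge\cdots\ge A_n^*$. Up to order, the pairs $(Z_i,A_i^*)$ are iid.
Let $N^*(u)=\#\{i:Z_i(A_i^*)>u\}$ and $\overline F(u)=\E N^*(u)/n$.

For an integer $d\ge m$, the time $S_d$ at which $Z_1$ first exceeds $d$ is a sum
of independent exponentials with rates $r,r+1,\ldots,d+\delta$. Comparing moments
shows that $e^{-S_d}$ is Beta$(r,d+1-m)$. Hence
$\overline F(d)=\E e^{-\alpha S_d}=c^\alpha\Gamma(d+1+\delta)/\Gamma(d+1+\delta+\alpha)$,
and Stirling's formula gives
\begin{equation}\label{eq:tail}
 \overline F(u)=\overline F(\lfloor u\rfloor)
 =c^\alpha u^{-\alpha}\left\{1+\frac{\alpha(u-\lfloor u\rfloor-Q)}u+O(u^{-2})\right\}.
\end{equation}
Put $P_d(\tau)=\Prob\{Z_1(\tau)>d\}$. For $d\ge2m$, $\tau>0$, and $z=de^{-\tau}$,
the Beta density gives
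\begin{equation}\label{eq:density}
 P_d'(\tau)=\frac{\Gamma(d+1+\delta)}{\Gamma(r)\Gamma(d+1-m)d^r}\,
 z^r(1-z/d)^{d-m}\le Ce^{-z/3}.
\end{equation}
As $d\to\infty$, this density tends to $\phi(z)=z^re^{-z}/\Gamma(r)$, uniformly for
bounded $z$. The positive martingale $e^{-\tau}\{Z_1(\tau)+\delta\}$ converges almost
surely, and the Beta law identifies its limit $G$ as Gamma$(r,1)$. Write
$\Lambda=(G/c)^\alpha$, so that $\E\Lambda=1$, and let $\Lambda'$ be an independent
copy.

The age $A_i$ is the sum over $i<j\le n$ of the independent increments
$\tau_j-\tau_{j-1}$. These have mean $1/(\alpha j)+O(j^{-2})$, variance
$1/(m\alpha^2j^2)+O(j^{-3})$, and fourth moment $O(j^{-4})$. By R\'enyi's
representation, $A_i^*=\sum_{j=i}^nE_j/(\alpha j)$ with iid standard exponentials
$E_j$. With $\mu_i=\alpha^{-1}\log(n/i)$, Doob's inequality gives
\begin{equation}\label{eq:ages}
 \E\max_{h\le i\le n}\big\{|A_i-\mu_i|^2+|A_i^*-\mu_i|^2\big\}\le C/h,\qquad h\ge1.
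\end{equation}
In particular, the event $\Omega_K$ that all $|A_i-\mu_i|$ and $|A_i^*-\mu_i|$ are at
most $K$ has probability at least $1-C/K^2$.

With $u$ as in Eq.~\eqref{eq:time} and $d=\lfloor u\rfloor$, define
\[
 Y_n(v)=\frac{N(u)-n\overline F(u)}{\sqrt a},\quad
 Y_n^*(v)=\frac{N^*(u)-n\overline F(u)}{\sqrt a},\quad
 U_n(v)=\frac1{\sqrt a}\sum_{i=1}^n\{P_d(A_i^*)-P_d(A_i)\}.
\]
Then $Y_n$ and $U_n$ are independent. Also $Y_n^*\Rightarrow\mathbb W$ in
$\mathcal E$, because $Y_n^*$ has the law of the process in (F2) at time
$n\overline F(u)/a$, and the ratio of this time to $v$ tends to one uniformly on
each $(0,L]$.

\subsection{The contribution of the ages}

The term $U_n$ is a smoothed random walk, and its limit can be computed directly.

\begin{lemma}\label{lem:ages}
In $\mathcal E$, $U_n\Rightarrow U$, where $U$ is centered Gaussian, is continuously
differentiable on $(0,\infty)$, and has covariance
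$(1+1/m)\E\min(v\Lambda,v'\Lambda')$. For each $L$, the variables
$\sup_{v\le L}a^{-1/2}\sum_i|P_d(A_i^*)-P_d(A_i)|$ are tight.
\end{lemma}

\begin{proof}
For $s>0$ and $i=\lceil as\rceil$, put $\xi_n(s)=\sqrt a(A_i^*-A_i)$, with value zero
if $i>n$. By the invariance principle, $\xi_n$ converges in law, uniformly on compact
subsets of $(0,\infty)$, to a continuous centered Gaussian process $\xi$ with
covariance $(1+1/m)/\{\alpha^2\max(s,s')\}$. By Eq.~\eqref{eq:ages},
$\E|\xi_n(s)|+\E|\xi(s)|\le Cs^{-1/2}$. The mean value theorem gives the first of
\[
 U_n(v)=\int_0^\infty\xi_n(s)\kappa_n(v,s)\dd s,\qquad
 U(v):=\int_0^\infty\xi(s)\kappa(v,s)\dd s,
\]
where $\kappa_n(v,s)$ is $P_d'$ at a point between $A_i$ and $A_i^*$ (zero if $i>n$),
and $\kappa(v,s)=\phi\{c(s/v)^{1/\alpha}\}$.

Since $ue^{-\mu_i}=c\{i/(av)\}^{1/\alpha}$, Eq.~\eqref{eq:density} shows that on
$\Omega_K$, for $v\le L$ and with $C=C(K,L)$,
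\begin{equation}\label{eq:envelope}
 \kappa_n(v,s)+\kappa(v,s)\le C\min(1,v/s)\le Cv^\iota\min(s^{-\iota},s^{-1}).
\end{equation}
The function $s^{-1/2}\min(s^{-\iota},s^{-1})$ is integrable. This proves the
tightness assertion, because the sum there equals $\int|\xi_n|\kappa_n\dd s$. It also
shows that the parts of both integrals over $s\notin[R^{-1},R]$ have
$\|\cdot\|_L$-norm tending to zero in probability as $R\to\infty$, uniformly in
large $n$. On the remaining range, $v^{-\iota}|\kappa_n-\kappa|\to0$ in probability,
uniformly in $s\in[R^{-1},R]$ and $v\le L$. For small $v$ this follows from the first
bound in Eq.~\eqref{eq:envelope}, and for $v$ bounded away from zero it follows from
Eq.~\eqref{eq:ages} with $h=a/R$ and the convergence of the density to $\phi$. Thus
$U_n\Rightarrow U$.

The density of $v\Lambda$ at $s$ is $\kappa(v,s)/(\alpha s)$, and
$ss'/\max(s,s')=\min(s,s')$, which gives the covariance. Finally,
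$|\partial_v\kappa(v,s)|\le C\min(1,s^{-1})$ locally uniformly in $v>0$, so $U$ may
almost surely be differentiated under the integral, with a continuous derivative.
\end{proof}

\subsection{Subtracting the ages from the independent sample}

The age of vertex $i$ depends on $Z_i$ only through the single number $\tau_n$. A
union bound over that number removes the dependence.

\begin{lemma}\label{lem:compare}
For every $L$, $\|Y_n^*-Y_n-U_n\|_L\to0$ in probability.
\end{lemma}

\begin{proof}
For deterministic $\tau\ge0$ and $d\ge2m$, put
\begin{align*}
 M(d,\tau)&=\sum_{i=1}^n\big[\mathbf1\{Z_i(A_i^*)>d\}-\mathbf1\{Z_i(\tau-\tau_i)>d\}
 -P_d(A_i^*)+P_d(\tau-\tau_i)\big],\\
 V(d,\tau)&=\sum_{i=1}^n|P_d(A_i^*)-P_d(\tau-\tau_i)|,
\end{align*}
so that $M(d,\tau_n)=\sqrt a\,(Y_n^*-Y_n-U_n)(v)$. Given all the $A_j^*$ and
$Z_1,\ldots,Z_{i-1}$, both arguments of $Z_i$ are fixed. As $Z_i$ is increasing,
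the $i$th summand of $M$ is then a centered Bernoulli variable, up to sign, whose
parameter is the $i$th summand of $V$. By (F1),
\[
 \Prob\{|M(d,\tau)|\ge a^{2/5},\ V(d,\tau)\le a^{3/5}\}\le2\exp(-a^{1/5}/4).
\]
With probability tending to one, this event occurs for none of the $O(n^3)$ pairs
with $d\le2mn$ and $\tau\in n^{-1}\mathbb Z\cap[0,n]$, and also $\tau_n<n$.

By Eq.~\eqref{eq:density}, moving $\tau$ by at most $1/n$ changes $V(d,\tau)$ and
$\sum_iP_d(\tau-\tau_i)$ by at most $C$. Lemma~\ref{lem:ages} therefore gives
$V\le a^{3/5}$ at both grid points adjacent to $\tau_n$, for all $v\le L$, with
probability tending to one. Since $\sum_i\mathbf1\{Z_i(\tau-\tau_i)>d\}$ is monotone
in $\tau$, it follows that $|M(d,\tau_n)|\le a^{2/5}+C$ whenever
$v_n\le v\le L$, where $v_n=(2mn/b)^{-\alpha}$. On this range
$v^{-\iota}\le n^{\alpha\iota}=a^{1/20}$, so the weighted error is $O(a^{-1/20})$.

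For $v<v_n$ we have $u>2mn$. Then $N(u)=0$, and $N^*(u)=0$ outside an event of
probability at most $n\overline F(2mn)\to0$. The weighted error on this range is thus
at most $\|U_n\|_{v_n}$, which tends to zero in probability because $U_n\Rightarrow U$
in $\mathcal E$ and $v_n\to0$.
\end{proof}

Independence now identifies the PA limit.

\begin{proposition}\label{prop:fclt}
In $\mathcal E$, $Y_n\Rightarrow Y$, where $Y(v)=\mathbb G(v^{-1/\alpha})$. Almost
surely, $Y$ is left Lipschitz at no $t>0$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:ages} and~\ref{lem:compare}, $(Y_n,U_n)$ is tight. Every
subsequential limit $(Y,U)$ has independent coordinates whose sum is Brownian
motion. Since $U$ is continuously differentiable, $Y$ is continuous and inherits
(F3). Dividing characteristic functions shows that $Y$ is centered Gaussian with
\begin{equation}\label{eq:covY}
 \Cov\{Y(v),Y(v')\}=\min(v,v')-(1+1/m)\E\min(v\Lambda,v'\Lambda').
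\end{equation}
Take $v=x^{-\alpha}$ and $v'=y^{-\alpha}$. Weighting by $\Lambda$ turns $G$ into a
Gamma$(r+\alpha,1)$ variable, so
$\E[v\Lambda;\,v\Lambda<v'\Lambda']=x^{-\alpha}\mathrm I_{x/(x+y)}(r+\alpha,r)$.
Adding the symmetric term gives Eq.~\eqref{eq:cov}.
\end{proof}

\subsection{The criterion at ranks of order \texorpdfstring{$a_n$}{a(n)}}

Put $w(v)=\alpha v^{1+1/\alpha}/(2c)$ and $\sigma_n(v)=2(u-\lfloor u\rfloor)-1$, and
define $X_n$ by
\begin{equation}\label{eq:Xn}
 N(u)=av+\sqrt a\,\{X_n(v)+\sigma_n(v)w(v)\}.
\end{equation}
Equation~\eqref{eq:tail} gives $X_n=Y_n+(1-2Q)w+O(v/\sqrt a)$ on each $(0,L]$. Hence
\begin{equation}\label{eq:X}
 X_n\Rightarrow X:=Y+(1-2Q)w\quad\text{in }\mathcal E.
\end{equation}
For a continuous $f\in\mathcal E$, $t>0$, and $\theta\in[0,1]$, define
\begin{gather*}
 \gamma=f(t)+(2\theta-1)w(t),\qquad
 \beta=\frac1t\left\{\gamma-\int_0^tf(v)\frac{\dd v}v\right\},\\
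 \rho(v)=f(v)-\gamma\frac vt-\beta v\log\frac vt,\qquad
 \mathcal D(t,\theta;f)=\frac1t\sup_{0<v\le t}\{|\rho(v)|+w(v)\}.
\end{gather*}
We call $\rho$, which is defined for all $v>0$, the residual of $f$ at $(t,\theta)$.
For $f=X$ and $x=t^{-1/\alpha}$, use $\int_0^tY\dd v/v=\alpha\mathbb L(x)$,
$\int_0^tw\dd v/v=\alpha w(t)/(\alpha+1)$, and $2w(t)/t=\alpha/(cx)$. These give
\begin{equation}\label{eq:dictionary}
 \beta=-\alpha\mathcal A(t,\theta),\qquad
 t\mathcal R(t,\theta;y,\psi)=\rho(ty^{-\alpha})+(2\psi-1)w(ty^{-\alpha}),
\end{equation}
and hence $\mathcal D_{\rm lat}=\mathcal D(\cdot,\cdot\,;X)$. The passage from counts
to the statistics in Eq.~\eqref{eq:stats} is deterministic.

\begin{lemma}\label{lem:criterion}
Suppose that, along some sequence of $n$, deterministic degree sequences satisfy
$X_n\to f$ in $\mathcal E$, with $f$ continuous. Every $(t,\theta)\in(0,\infty)\times[0,1]$
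is the limit of $(k/a,\theta_{n,k})$ for some ranks $k=k_n$. For any such ranks,
\[
 D_{(k+1)}/b\to t^{-1/\alpha},\qquad
 \sqrt a(\wh\alpha_{n,k}-\alpha)\to\alpha\beta,\qquad
 \sqrt a\,\mathcal D_k\to\mathcal D(t,\theta;f).
\]
\end{lemma}

\begin{proof}
For integers $d$ with $t_n=(d/b)^{-\alpha}\to t$, Eq.~\eqref{eq:Xn} gives
\[
 N(d)=at_n+\sqrt a\{f(t)-w(t)+o(1)\},\qquad
 N(d-)=at_n+\sqrt a\{f(t)+w(t)+o(1)\}.
\]
The tie at $d$ therefore has diverging size, which proves the first assertion.

Now let $(k/a,\theta_{n,k})\to(t,\theta)$ and $d=D_{(k+1)}$. Since $N(u)/a\to v$ for
every $v$, we have $t_n\to t$. Thus
\[
 k=(1-\theta_{n,k})N(d)+\theta_{n,k}N(d-)=at_n+\sqrt a\{\gamma+o(1)\}.
\]
As a function of $v^{-1/\alpha}$, $\sigma_n$ has period $1/b$ and mean zero, so
$\int_0^{t_n}\sigma_nw\dd v/v\to0$. Therefore
\[
 \alpha kH_{n,k}=\alpha\int_d^\infty N(u)\frac{\dd u}u
 =at_n+\sqrt a\left\{\int_0^tf(v)\frac{\dd v}v+o(1)\right\}.
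\]
Dividing gives $\wh\alpha_{n,k}/\alpha=1+\{\beta+o(1)\}/\sqrt a$. Taylor's formula in
the exponent then gives, uniformly over $v=t_ny^{-\alpha}\in(0,t_n]$,
\[
 ky^{-\wh\alpha_{n,k}}=k(v/t_n)^{\wh\alpha_{n,k}/\alpha}
 =av+\sqrt a\{\gamma v/t+\beta v\log(v/t)+o(1)\}.
\]
Subtracting this from Eq.~\eqref{eq:Xn} yields
$k\mathcal D_k/\sqrt a=\sup_{v\le t_n}|\rho+\sigma_nw|+o(1)$. The functions $\rho$ and
$w$ are uniformly continuous on bounded intervals, and $\sigma_n$ sweeps $[-1,1)$
between consecutive jumps, whose spacing tends to zero. So the supremum tends to
$\sup_{v\le t}(|\rho|+w)$.
\end{proof}

\section{Minimization over all ranks}

\subsection{Ruling out large ranks}\label{sec:large}

Only the order of magnitude of $N(u)$ is needed away from the scale $b$.

\begin{lemma}\label{lem:rough}
For every $\varepsilon>0$ there is $C$ such that, for large $n$ and with probability
at least $1-\varepsilon$,
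\begin{equation}\label{eq:rough}
 C^{-1}nu^{-\alpha}\le N(u)\le Cnu^{-\alpha}
 \quad\text{whenever }u\ge1/2\text{ and }nu^{-\alpha}\ge a^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega_K$, $N(u)$ lies between the two counts $\#\{i:Z_i(A_i^*\pm2K)>u\}$. For
$u\ge m$ these are binomial, and because the ages are exponential their means are
within a factor $e^{2\alpha K}$ of $n\overline F(u)$. By Chebyshev's inequality, each
is within a factor two of its mean except with probability $Cu^\alpha/n$. The sum of
these probabilities over powers of two with $nu^{-\alpha}\ge2^{-\alpha}a^{1/4}$ is
$O(a^{-1/4})$. Monotonicity of $N$ and the bound $N\le n$ cover the other values
of $u$.
\end{proof}

Fix $M\ge1$ and call a rank \emph{competitive} if $\sqrt a\,\mathcal D_k\le M$. The
empirical survival function is flat between integers, and this bounds competitive
ranks from above.

\begin{lemma}\label{lem:large}
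If Eq.~\eqref{eq:rough} holds and $n$ is large, every competitive rank $k$, with
threshold $d$, satisfies
\begin{equation}\label{eq:competitive}
 \sqrt a/(2M)\le k\le Ca,\qquad C^{-1}k\le nd^{-\alpha}\le Ck,
\end{equation}
where $C$ depends only on $M$, $\varepsilon$, and the model.
\end{lemma}

\begin{proof}
Since $H_{n,k}>0$, the function $N(dy)/k$ has a jump of size at least $1/k$ at some
$y>1$. The fitted curve is continuous, so $\mathcal D_k\ge1/(2k)$ and
$k\ge\sqrt a/(2M)$. Next, $N(d)\le k<N(d/2)$. The level $d/2$ lies in the range of
Eq.~\eqref{eq:rough}, for otherwise monotonicity would give $k\le Ca^{1/4}$. Hence
$k\le Cnd^{-\alpha}$. It follows that every fixed multiple of $d$ lies in that range,
and that $k\ge N(d)\ge C^{-1}nd^{-\alpha}$.

We can therefore choose a constant $y_0>1$ with $N(dy_0)/k\le1/4$. As
$\mathcal D_k\le1/4$, this forces $y_0^{-\wh\alpha_{n,k}}\le1/2$, so
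$\wh\alpha_{n,k}\ge C^{-1}$. Because $N(dy)$ is constant on $1\le y<1+1/d$,
\[
 2M/\sqrt a\ge2\mathcal D_k\ge1-(1+1/d)^{-\wh\alpha_{n,k}}\ge1/(Cd).
\]
Thus $d\ge\sqrt a/C$, and $k\le Cna^{-\alpha/2}=Ca$.
\end{proof}

\subsection{Ruling out small ranks}

The next lemma shows that three counts are unlikely to form a geometric
progression to an accuracy finer than their fluctuations.

\begin{lemma}\label{lem:pairs}
There is $C=C(m,\delta)$ such that, if $u\ge C$, $h=nu^{-\alpha}\ge2$, and $\ell\ge1$,
then
\[
 \Prob\big\{N(4u)>0,\ |N(u)-N(2u)^2/N(4u)|\le\ell\big\}\le C\ell/\sqrt h.
\]
\end{lemma}

\begin{proof}
Form the pairs $\{2j-1,2j\}$ with $h\le j\le2h$. Call a pair \emph{active} if its
total degree lies in $[4u/3,5u/3]$. We first show that there are many active pairs.
By Eq.~\eqref{eq:ages}, except with probability $C/h$, all paired vertices have
$|A_i-\mu_i|\le1/20$. A pair is then active if both its members satisfy
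\[
 2u/3\le Z_i(\mu_i-1/20)\le Z_i(\mu_i+1/20)\le5u/6.
\]
These events are independent. For large $u$ their probabilities are bounded below,
because $e^{\mu_i}/u=(h/i)^{1/\alpha}\in[4^{-1/\alpha},1]$, $e^{1/10}<5/4$, and
$e^{-\tau}Z_i(\tau)$ converges almost surely to a Gamma variable. By Chebyshev's
inequality, there are at least $h/C$ active pairs except with probability $C/h$.

Now reveal, for each edge, which pair or unpaired vertex receives it. This
determines the active pairs. It also determines the degree of $2j-1$ just after
$2j$ has sent its edges, which lies in $\{m,\ldots,2m\}$. By Eq.~\eqref{eq:model},
the probability of a full attachment history is proportional to
$\prod_i\Gamma(D_i+\delta)$. Conditionally, therefore, the pairs divide their later
edges independently, each by a P\'olya urn with initial weights $(r+l,r)$ for some
$l\in\{0,\ldots,m\}$. Reveal also the divisions in all inactive pairs.

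An active pair contributes nothing to $N(2u)$ or $N(4u)$, so these counts are now
fixed. Its contribution to $N(u)$ is zero or one. It is one if the first vertex
holds more than $3/4$ of the total degree, and zero if it holds between $2/5$ and
$3/5$. By (F4), both outcomes have probability at least some $p>0$ when $u$ is large.
Thus $N(u)$ is a constant plus a sum of $J\ge h/C$ independent Bernoulli variables
with parameters in $[p,1-p]$. The characteristic function of this sum has modulus at
most $\exp\{-2Jp(1-p)\sin^2(\omega/2)\}$, so Fourier inversion bounds each of its
atoms by $C/\sqrt h$. The event in the lemma allows at most $3\ell$ values of $N(u)$.
\end{proof}

Summing this bound over dyadic levels completes the localization.

\begin{proposition}\label{prop:local}
For every $M\ge1$,
$\lim_{L\to\infty}\limsup_n\Prob\{\text{some competitive rank lies outside }[a/L,La]\}=0$.
\end{proposition}

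\begin{proof}
Assume Eq.~\eqref{eq:rough}; constants below depend on $M$ and $\varepsilon$ but not
on $L$. Lemma~\ref{lem:large} excludes $k>La$ for large $L$. Let $k<a/L$ be
competitive, let $u$ be the least power of two with $u\ge D_{(k+1)}$, and put
$h=nu^{-\alpha}$. Equations~\eqref{eq:rough} and~\eqref{eq:competitive} give
\[
 \sqrt a/C\le h\le Ca/L,\qquad k\le Ch,\qquad N(4u)\ge k/C.
\]
The counts $N(u),N(2u),N(4u)$ are each within $k\mathcal D_k$ of the corresponding
fitted values, which form a geometric progression. All six numbers are at most $k$.
Hence $|N(u)N(4u)-N(2u)^2|\le4k^2\mathcal D_k$, and
\[
 |N(u)-N(2u)^2/N(4u)|\le Ch/\sqrt a.
\]
Enlarge $C$ so that the right side is at least one. For each fixed $u$,
Lemma~\ref{lem:pairs} bounds the probability of this inequality by $C\sqrt{h/a}$.
The sum over powers of two with $\sqrt a/C\le h\le Ca/L$ is at most $C/\sqrt L$. The
limit superior in the statement is thus at most $\varepsilon+C/\sqrt L$. Let
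$L\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{At most one limiting minimizer}

The next lemma supplies a dense set of directions in which the Gaussian path can be
moved. Let $\mathcal C_L$ be the separable Banach space of continuous functions on
$(0,L]$ that are $o(v^\iota)$ at zero, with norm $\|\cdot\|_L$.

\begin{lemma}\label{lem:directions}
There is a countable dense set $\mathcal H_L\subset\mathcal C_L$ such that, for each
$h\in\mathcal H_L$, $X=X^\circ+\zeta h$ on $(0,L]$, where $\zeta$ is a nondegenerate
normal variable independent of $X^\circ$.
\end{lemma}

\begin{proof}
We first show that $\Var\ell(Y)>0$ for every nonzero continuous linear functional
$\ell$ on $\mathcal C_L$. Write $\ell(f)=\int f\dd\nu$, with
$\int v^\iota\dd|\nu|<\infty$, and put $q(s)=\nu((s,L])$, which is zero for $s\ge L$.
Then $0<\|q\|_2\le\int v^{1/2}\dd|\nu|<\infty$ in $L^2(0,\infty)$. Since
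$\min(v,v')=\int_0^\infty\mathbf1\{s<v\}\mathbf1\{s<v'\}\dd s$, Eq.~\eqref{eq:covY}
and the Cauchy--Schwarz inequality give
\[
 \Var\ell(Y)=\|q\|_2^2-(1+1/m)\E\langle q(\cdot/\Lambda),q(\cdot/\Lambda')\rangle
 >\|q\|_2^2\big\{1-(1+1/m)(\E\Lambda^{1/2})^2\big\}.
\]
The inequality is strict because distinct dilates of a nonzero function with bounded
support are not proportional. The last factor is nonnegative. Indeed,
$\Cov(\Lambda^{1/2},G)=(\alpha/2)\E\Lambda^{1/2}$ and $\Var G=r=m(\alpha-1)$, so
\[
 1-(\E\Lambda^{1/2})^2=\Var\Lambda^{1/2}
 \ge\frac{\alpha^2(\E\Lambda^{1/2})^2}{4m(\alpha-1)}\ge\frac{(\E\Lambda^{1/2})^2}m.
\]

The functions $h_\ell=\E[\ell(Y)Y]$ form a linear subspace of $\mathcal C_L$. No
nonzero $\ell$ annihilates it, since $\ell(h_\ell)=\Var\ell(Y)$, so it is dense by the
Hahn--Banach theorem. Choose a countable dense set of its nonzero elements. For
$h=h_\ell$, take $\zeta=\ell(Y)/\Var\ell(Y)$. Then $X-\zeta h$ and $\zeta$ are jointly
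Gaussian and uncorrelated.
\end{proof}

Three properties of the criterion follow directly from its definition. It is jointly
continuous, and for fixed $t$ it is convex in $(\theta,f)$. For $t\in[L^{-1},L]$,
\begin{equation}\label{eq:lip}
 |\mathcal D(t,\theta;f)-\mathcal D(t,\theta;f')|\le C_L\|f-f'\|_t.
\end{equation}
Finally, the residual of $f$ at $(t,\theta)$ is the only function
$\rho\in f+\operatorname{span}\{v,v\log v\}$ with
\begin{equation}\label{eq:residual}
 \int_0^t\rho(v)\frac{\dd v}v=0,\qquad\rho(t)=(1-2\theta)w(t).
\end{equation}

\begin{proposition}\label{prop:unique}
Almost surely, $\mathcal D(\cdot,\cdot\,;X)$ has at most one global minimizer.
\end{proposition}

\begin{proof}
Suppose that the minimum is attained, with value $z$. At a minimizing time $t$,
$tz\ge w(t)>0$.

\emph{Two tie fractions at one time.} Let $(t,\theta_1)$ and $(t,\theta_2)$ be distinct
minimizers, with residuals $\rho_1,\rho_2$, and put $\rho=(\rho_1+\rho_2)/2$. Then
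$|\rho|+w\le tz$ on $(0,t]$. Since $\rho_1(t)\ne\rho_2(t)$, we have
$|\rho(t)|<\max_i|\rho_i(t)|$, and hence
\[
 |\rho(t)|<w(t),\qquad|\rho(t)|+w(t)<tz.
\]
For $s>t$ close to $t$, the bound $|\rho|+w\le tz$ therefore holds on $(0,s]$. In
particular, $\varepsilon=\int_0^s\rho\dd v/v=\int_t^s\rho\dd v/v$ satisfies
$|\varepsilon|<(s-t)z$. For $s$ close enough to $t$ we also have
$|\rho(s)-\varepsilon|\le w(s)$. By Eq.~\eqref{eq:residual}, $\rho(v)-\varepsilon v/s$
is then the residual of $X$ at $(s,\theta)$ for some $\theta\in[0,1]$. This gives
$s\mathcal D(s,\theta;X)\le tz+|\varepsilon|<sz$, a contradiction.

\emph{Two times.} Let $(t_1,\theta_1)$ and $(t_2,\theta_2)$ be minimizers with
$t_1<t_2$ and residuals $\rho_1,\rho_2$. If $w(t_2)=t_2z$, then
$|\rho_2(v)|\le w(t_2)-w(v)$ for $v\le t_2$, which makes $Y$ left Lipschitz at $t_2$.
By Proposition~\ref{prop:fclt}, we may thus assume $w(t_2)<t_2z$.

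Take rationals $t_1<s<s'<t_2$ and a continuous $\chi$ with values in $[0,1]$ that is
one on $(0,s]$ and zero on $[s',\infty)$. Put $g=(\chi-1)\rho_1$, which vanishes on
$(0,s]$, and
$\varepsilon=\int_0^{t_2}\chi\rho_1\dd v/v=\int_{t_1}^{s'}\chi\rho_1\dd v/v$. By
Eq.~\eqref{eq:residual}, the residual of $X+g$ at $(t_2,1/2)$ is
$\chi\rho_1+\varepsilon(v/t_2)\log(v/t_2)$. Hence
\[
 t_2\mathcal D(t_2,1/2;X+g)\le
 \max\Big\{\sup_{v\le s'}(|\rho_1|+w),\ w(t_2)\Big\}+|\varepsilon|.
\]
As $s'\downarrow t_1$, the right side tends to $\max\{t_1z,w(t_2)\}<t_2z$. Fix $s,s'$
so that $\mathcal D(t_2,1/2;X+g)=z-3\eta$ with $\eta>0$.

Choose an integer $L$ with $t_1,t_2\in[L^{-1},L]$ and $h\in\mathcal H_L$ with
$C_L\|h-g\|_L\le\eta$. Let $F_1(f)$ and $F_2(f)$ be the minima of
$\mathcal D(\cdot,\cdot\,;f)$ over $[L^{-1},s]\times[0,1]$ and $[s',L]\times[0,1]$.
Equation~\eqref{eq:lip} gives $\mathcal D(t_2,1/2;X+h)\le z-2\eta$. For
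$0<\lambda\le1$, convexity at time $t_2$ gives $F_2(X+\lambda h)\le z-2\lambda\eta$,
while Eq.~\eqref{eq:lip} and $C_L\|h\|_s\le\eta$ give
$F_1(X+\lambda h)\ge z-\lambda\eta$. So $X$ belongs to the Borel set
\[
 \mathcal N=\{f\in\mathcal C_L:F_2(f)=F_1(f),\ \
 F_2(f+\lambda h)<F_1(f+\lambda h)\text{ for all }0<\lambda\le1\}.
\]
Two distinct numbers $\lambda$ with $X^\circ+\lambda h\in\mathcal N$ differ by more
than one, so there are only countably many. Conditioning on $X^\circ$ in
Lemma~\ref{lem:directions} gives $\Prob\{X\in\mathcal N\}=0$. There are countably many
choices of $(s,s',L,h)$, which finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The path $X_n$ determines $N$, and hence all the statistics in Eq.~\eqref{eq:stats}.
On a Skorokhod representation of Eq.~\eqref{eq:X}, apply Lemma~\ref{lem:criterion}
along subsequences on which $\theta_{n,\lfloor a\rfloor}$ converges. This gives
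\[
 \limsup_n\sqrt a\,\mathcal D_{\wh k}\le\limsup_n\sqrt a\,\mathcal D_{\lfloor a\rfloor}
 \le\max_{0\le\theta\le1}\mathcal D(1,\theta;X)<\infty.
\]
Thus $\wh k$ is competitive with probability close to one when $M$ is large. By
Proposition~\ref{prop:local}, $(X_n,\wh k/a,\theta_{n,\wh k})$ is tight in
$\mathcal E\times(0,\infty)\times[0,1]$.

Let $(X,T',\Theta')$ be a subsequential limit, realized almost surely. On each
realization, Lemma~\ref{lem:criterion} gives
$\sqrt a\,\mathcal D_{\wh k}\to\mathcal D(T',\Theta';X)$. For every $(t,\theta)$ it also
gives ranks $k$ with $\sqrt a\,\mathcal D_k\to\mathcal D(t,\theta;X)$. Since
$\mathcal D_{\wh k}\le\mathcal D_k$, the pair $(T',\Theta')$ is a global minimizer of
$\mathcal D(\cdot,\cdot\,;X)=\mathcal D_{\rm lat}$. A minimizer therefore exists almost
surely. By Proposition~\ref{prop:unique} it is unique, so $(T',\Theta')$ is one fixed
function $(T,\Theta)$ of $X$, whatever the subsequence. The other limits in
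Lemma~\ref{lem:criterion}, with $\alpha\beta=-\alpha^2\mathcal A(T,\Theta)$ from
Eq.~\eqref{eq:dictionary}, now give Eq.~\eqref{eq:main}. The remaining assertions
follow from $0<T<\infty$, $a_n\to\infty$, and $a_n/n\to0$.
\end{proof}

\end{document}
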